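# Random matrix statistics at the edge of a quantum front without integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice fermions with finite-range pair interactions of strength $\Delta$ are released from a half-line into the vacuum. It is proved that for $1\ll t\ll\Delta^{-3}$ the reduced density matrix of the edge of the front approaches that of free fermions, whatever the initial state, and that this time scale is optimal. For the step initial condition the agreement lasts for a higher power of $1/\Delta$. The full counting statistics and the order statistics of the leading particles are then those of the Gaussian unitary ensemble. Integrability is not used. With inhomogeneous, driven or many-body density interactions the agreement holds for $t\ll\Delta^{-18/7}$, and the random matrix law remains an upper bound for $t\ll\Delta^{-6}$.

&nbsp;

Fluctuations have become as central to quantum transport as the mean currents. They are described by the full counting statistics (FCS) [1], which was introduced for mesoscopic conductors and is now also measured in interacting spin chains built from cold atoms and qubits [2].

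A basic setting is the release of lattice fermions from a filled half-line. Without interactions the front moves ballistically [3] and has an edge of width $t^{1/3}$ [4]. Eisler and Rácz [5] found that the FCS of this edge is that of the largest eigenvalues of the Gaussian unitary ensemble (GUE) [6]. They asked whether this survives interactions, in particular those that break integrability.

The progress made since then concerns integrable chains. Hydrodynamic and numerical studies showed that the edge of the XXZ chain differs from the free one [7], and exact formulas for its leading particle were found [8]. The Tracy–Widom law was derived for the folded XXZ model [9]. The strongest result is due to Krajnik [10], who solved the XXZ edge for independently occupied sites of density $\nu$. At fixed anisotropy $\Delta\ne0$ the GUE statistics is thinned by $\nu(1-\nu)$, and the crossover from free behaviour occurs at $t\sim\Delta^{-6}$. These exact results rely on integrability and on special initial states.

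The purpose of this Letter is to remove both restrictions at weak coupling. Direct perturbation theory is confined to $t\ll\Delta^{-1}$. We reach times beyond the golden-rule scale $\Delta^{-2}$, and find the precise scale up to which the edge is free for all initial states. That scale is not visible in the solution of Ref. [10].

The proof combines a many-body form of Kato's smoothing identity [11] with Nash's decay argument [12] and a normal form transformation [13]. Weighted particle numbers have been used before to bound velocities [14]. The string operator in our normal form is related to the bilocal generators of Refs. [15], and it plays a role similar to that of the exact dressed annihilators of Ref. [10].

The Hamiltonian is $H=H_0+V$, with

$$
H_0=-\frac12\sum_x\big(c_x^\dagger c_{x+1}+c_{x+1}^\dagger c_x\big),\qquad V=\sum_x\sum_{r=1}^R v_r\,n_xn_{x+r}, \tag{1}
$$

where $n_x=c_x^\dagger c_x$ and $|v_r|\le\Delta$. For $R=1$ this is the XXZ chain, while $R=2$ is a standard nonintegrable model [16]. We also consider the wider class

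$$
V=\sum_X v_X(\tau)\prod_{x\in X}n_x,\qquad |v_X(\tau)|\le\Delta . \tag{2}
$$

Here $X$ runs over sets of at least two sites with diameter at most $R$. The real couplings may depend arbitrarily on $X$, and piecewise continuously on the time $\tau$. The initial state is any state, pure or mixed, in which the sites $x>0$ are empty. In the *step* all other sites are filled.

The edge at time $t$ is the region $A=\{x>t+s(t/2)^{1/3}\}$, with particle number $\hat N_A$. For the step and $V=0$, the generating function of the FCS satisfies

$$
\chi(\lambda)=\langle e^{i\lambda\hat N_A}\rangle\ \longrightarrow\ \det\big[1+(e^{i\lambda}-1)K\big]_{L^2(s,\infty)}, \tag{3}
$$

where $K(u,u')=\int_0^\infty \mathrm{Ai}(u+z)\mathrm{Ai}(u'+z)\,dz$. The scaled positions of the right-most particles converge jointly to the GUE edge eigenvalues [5]. Rigorous proofs of these limits of the discrete Bessel process are given in Refs. [17].

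Let $\rho_A$ be the reduced density matrix of $A$ at time $t$, and $\rho_A^0$ the one obtained from the same initial state with $V=0$. We ask when

$$
\|\rho_A-\rho_A^0\|_1\to0 \tag{4}
$$

as $t\to\infty$, with $R$ and $s$ fixed and the couplings depending on $t$. The results are as follows.

* **(a)** For the interaction (1), Eq. (4) holds uniformly in the initial state if $\Delta t^{1/3}\to0$.
* **(b)** This is optimal. Let $v_r=\Delta u_r$ with fixed $u_r$ and $\sum_r ru_r\neq0$. If $\Delta t^{1/3}$ tends to a sufficiently small positive constant, Eq. (4) fails for some $s$ and some family of initial states.
* **(c)** For the interaction (1) and the step, Eq. (4) holds under the weaker condition $\Delta t^{1/3}=o(t^{1/216})$.
* **(d)** For the interactions (2), Eq. (4) holds uniformly in the initial state if $\Delta t^{7/18}\to0$.
* **(e)** For the interactions (2), any initial states and $\Delta t^{1/6}\to0$, the upper limit of $\mathrm{Prob}(\hat N_A\ge n)$ is at most the GUE probability of finding $n$ or more edge eigenvalues in $(s,\infty)$.

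The trace norm controls every measurement in $A$. For the step, (c) and (d) therefore extend Eq. (3), the Tracy–Widom law and the joint order statistics to the interacting chains.

It is enough to treat pure states supported in $[-\Lambda,0]$, with bounds independent of $\Lambda$. All sums below then converge. Mixed states follow by convexity, and $\Lambda\to\infty$ is taken at fixed $t$ using the Lieb–Robinson bound [18]. Throughout, $0\le\tau\le t$, the state is $\psi=\psi(\tau)$, and

$$
L=2(1+t)^{1/3},\qquad g=\Delta L .
$$

The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $R$ and on the chosen observables, but not on $t$, the couplings or the state. We write $\nabla f(x)=f(x+1)-f(x)$, $\nabla_0f(x)=\frac12[f(x+1)-f(x-1)]$ and $|B|^2=B^\dagger B$. The free time derivative is $\mathcal D=\partial_\tau+i[H_0,\cdot\,]$.

The substitution $c_x\to i^xc_x$ moves the fastest mode to zero momentum and gives $\mathcal Dc_x=-\nabla_0c_x$. Any field $a_x$ obeying this equation, for example $d_x=\nabla c_x$, satisfies the continuity equation

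$$
\mathcal D|a_x|^2=-\nabla_0|a_x|^2+\tfrac12\big(|\nabla a_x|^2-|\nabla a_{x-1}|^2\big). \tag{5}
$$

We first show that the front becomes dilute, whatever the strength of $V$. For a length $\ell(\tau)\ge1$ put $\xi_x=(x-\tau)/\ell$, $w_x=e^{\xi_x}$ and

$$
N=\sum_xw_x\langle n_x\rangle,\qquad E=\sum_xw_x\langle d_x^\dagger d_x\rangle .
$$

Since $V$ commutes with every $n_x$, Eq. (5) gives

$$
\dot N=-\frac{e^{1/\ell}-1}{2}E+\Big(\sinh\frac1\ell-\frac1\ell\Big)N-\frac{\dot\ell}{\ell}\sum_x\xi_xw_x\langle n_x\rangle . \tag{6}
$$

The first two terms together are at most $-E/(2\ell)+N/\ell^3$. The Pauli principle enters through the second-quantized Poincaré inequality on an interval $J$,

$$
0\le\sum_{x\in J}n_x-n(J)\le|J|^2\sum_{x,x+1\in J}d_x^\dagger d_x , \tag{7}
$$

where $n(J)\le1$ is the occupation number of the uniform mode on $J$.

With $\ell=(1+\tau)^{1/3}$, Eq. (6) implies

$$
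\ell^3\dot N+N\le-\tfrac12\ell^2E+\sum_x(2-\xi_x/3)\,w_x\langle n_x\rangle .
$$

Positive terms come only from the slabs $6-j\le\xi_x<7-j$, $j\ge1$, where $2-\xi_x/3\le j/3$. Divide the $j$th slab into $O(j)$ intervals, each a single site or at most $\ell/(2j)$ sites long. By Eq. (7) the sum is at most $C\sum_jj^2e^{-j}+(e/12)\ell^2E$. Hence $\ell^3\dot N+N\le C$. As $N(0)\le2$,

$$
\sum_x\exp\Big[\frac{x-\tau}{(1+\tau)^{1/3}}\Big]\langle n_x\rangle\le C \tag{8}
$$

with an absolute constant, for all times and all couplings.

From now on $w$, $N$ and $E$ refer to $\ell=L$. By Eq. (8), $\sum_{x\ge\tau}w_x^2\langle n_x\rangle\lesssim1$, so that $N\lesssim L$. Cutting the region $x<\tau$ into intervals of $\ell'\le L$ sites, Eq. (7) gives $N\le C(L/\ell'+\ell'^2E)$. When $N$ exceeds a large constant we may take $\ell'=\lceil2CL/N\rceil$. This yields $E\gtrsim N^3/L^2$, and thus $-\dot N\gtrsim N^3/L^3$. It follows that $N\lesssim L^{3/2}(L+\tau)^{-1/2}$.

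Divide $[0,t]$ into the intervals $I_j$ on which $2^j\le1+\tau/L<2^{j+1}$, and note that $2^j\le L^2$. Integrating Eq. (6), we have on $I_j$

$$
N\lesssim L\,2^{-j/2},\qquad\int_{I_j}E\,d\tau\lesssim L^2\,2^{-j/2}. \tag{9}
$$

Next we introduce the observables. Put $c(f)=\sum_xf(x)c_x$, whose operator norm is the $\ell^2$ norm $\|f\|$. An *edge mode* is a solution of $\partial_\tau f=-\nabla_0f$ with

$$
|f(x)|\lesssim L^{-1/2}\omega_x,\qquad|\nabla f(x)|\lesssim L^{-3/2}\omega_x,\qquad\omega_x=e^{-|x-\tau|/L}. \tag{10}
$$

It satisfies $\mathcal Dc(f)=0$. Examples are

$$
f=L^{1/2}\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,e^{ip(x-x_0)-i(\tau-t')\sin p-2L^2(1-\cos p)},
$$

with $t'\in[0,t]$, $x_0=\lfloor t'+uL\rfloor$ and fixed $u$. Indeed, after the shift $p\to p\pm i/L$ the integrand is $O(e^{\mp(x-\tau)/L-L^2(1-\cos p)})$, because $t\le L^3/8$. This proves Eq. (10). At $\tau=t'$ these modes tend to translates of a Gaussian, which span a dense subspace of $L^2(\mathbb R)$. Thus a normalized step function on the scale $L$ around $x=t'$ can be approximated in norm by an edge mode to any fixed accuracy.

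Let $\mathcal O$ be a product of a fixed number of operators $c(f)$ and $c(f)^\dagger$ with edge modes $f$. For free fermions $\langle\mathcal O\rangle$ is constant in time. In general its derivative is a sum of terms

$$
-i\langle\psi|P\,b(f)\,Q|\psi\rangle,\qquad b(f)=[c(f),V], \tag{11}
$$

and of complex conjugates of such terms. Here $P$ and $Q$ are partial products of $\mathcal O$ or $\mathcal O^\dagger$.

For any function $h$, a single pair term gives

$$
[c(h),n_xn_{x+r}]=h(x)\,|c_{x+r}-c_x|^2c_x-[h(x+r)-h(x)]\,c_x^\dagger c_{x+r}c_x .
$$

Observe that $c_zc_{z'}=c_z(c_{z'}-c_z)$ is a sum of terms ending in a $d$. It follows that

$$
b(h)=\sum_x\big[h(x)Y_x+\nabla h(x)Y'_x\big]. \tag{12}
$$

Here $Y_x$ is a finite sum of terms $d^\dagger Bd$, and $Y_x'$ a finite sum of terms $c^\dagger Bd$. All factors are located near $x$, and $B$ is odd in the fermions with $\|B\|\lesssim\Delta$. The same form holds for the class (2): if $|X|\ge3$, each term of the commutator contains a factor $n_zn_{z'}=|c_zc_{z'}|^2$. For the interaction (1),

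$$
Y_x=U_xc_x,\qquad U_x=\sum_rv_r|c_{x+r}-c_x|^2 .
$$

Let $\varphi$ range over the finitely many vectors $P^\dagger\psi$ and $Q\psi$. Let $\nu_x$ and $\delta_x$ be the maxima of $\|c_z\varphi\|$ and $\|d_z\varphi\|$ over these vectors and over $|z-x|\le3R$. Define

$$
\mathcal N=\sum_x\omega_x\nu_x^2,\qquad\mathcal E=\sum_x\omega_x\delta_x^2+\mathcal N/L^2 .
$$

Anticommuting $c_z$ and $d_z$ through $P^\dagger$ or $Q$ gives $\mathcal N\lesssim N+1$ and $\mathcal E\lesssim E+(N+1)/L^2$. Hence $\mathcal N$ and $\mathcal E$ also obey Eq. (9).

Odd operators with disjoint supports anticommute. If $B=\sum_xB_x$ with odd $B_x$ located near $x$, the standard bound $B^\dagger B\le\{B^\dagger,B\}$ therefore gives

$$
\|B\varphi\|^2\lesssim\sum_x\big(\|B_x\varphi\|^2+\|B_x^\dagger\varphi\|^2\big). \tag{13}
$$

In particular $\|b(h)\|\lesssim\Delta\|h\|$. For edge modes, Eq. (13) and the form of Eq. (12) yield, respectively,

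$$
\|b(f)\varphi\|+\|b(f)^\dagger\varphi\|\lesssim\Delta(\mathcal E/L)^{1/2},\qquad|\langle Pb(f)Q\rangle|\lesssim\Delta L^{-1/2}\mathcal E . \tag{14}
$$

By Eq. (9) and the Cauchy–Schwarz inequality, the change of $\langle\mathcal O\rangle$ within $I_j$ is at most of order

$$
g\,\min\big(2^{j/4},\,L^{1/2}2^{-j/2}\big). \tag{15}
$$

The sum over $j$ is $O(gL^{1/6})=O(\Delta t^{7/18})$. This is the estimate needed for (d).

For the interaction (1) the factor $L^{1/6}$ can be removed, because the main part of $b(f)$ is nearly a time derivative. Put

$$
q_y=\sum_rv_r|c_y+\dots+c_{y+r-1}|^2 .
$$

By Eq. (5), $\mathcal Dq_y=-\nabla_0q_y+\frac12(U_y-U_{y-1})$. For $0\le\kappa\le1$, let $k(z)=(1-\kappa)^{z-1}$ for $z\ge1$ and $k(z)=0$ otherwise. Then $\nabla k(z)=\mathbf 1_{z=0}-\kappa k(z)$. Define the string operator

$$
T=\sum_yq_y\,c(F_y),\qquad F_y(x)=k(y-x)f(x).
$$

Summing by parts and using $\partial_\tau f=-\nabla_0f$, the coefficient of $U_yc_x$ in $2\mathcal DT$ is $-f(x)\nabla k(y-x)$. That of $q_yc_x$ is $\nabla f(x-1)\nabla k(y-x)-\nabla f(x)\nabla k(y-x-1)$. A shift of indices then gives the exact identity

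$$
\sum_xf(x)U_xc_x=-2\mathcal DT+\kappa\sum_yU_y\,c(F_y)+\sum_{x,y}\nabla k(y-x)\nabla f(x)\,q_{y+1}d_x . \tag{16}
$$

We insert this in Eqs. (11) and (12), taking $\kappa\ge2/L$. Then $k(y-x)\omega_x\lesssim\omega_ye^{-\kappa(y-x)/2}$ for $y>x$, so that

$$
\|F_y\|\lesssim(\kappa L)^{-1/2}\omega_y,\qquad\|T\|\lesssim\Delta(L/\kappa)^{1/2}. \tag{17}
$$

The second term on the right of Eq. (16) contributes at most of order $\Delta\kappa\sum_y\|F_y\|\delta_y^2\lesssim\Delta(\kappa/L)^{1/2}\mathcal E$. The third term and the $Y'$ term contribute $O(\Delta L^{-3/2}\sqrt{\mathcal N\mathcal E})$. For the first we use

$$
\langle P(\mathcal DT)Q\rangle=\frac{d}{d\tau}\langle PTQ\rangle-i\langle[V,PTQ]\rangle .
$$

We claim that the commutator term is $O(\Delta^2\sqrt{\mathcal E/\kappa})$. When $V$ is commuted with $P$ or $Q$, this follows from Eqs. (14) and (17). There remains

$$
[V,T]=\sum_y\big([V,q_y]\,c(F_y)-q_y\,b(F_y)\big).
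$$

The operator $[V,q_y]$ is a local two-body operator, so its terms end in a $d$. Its contribution is thus of order $\Delta^2\sum_y\|F_y\|\delta_y\lesssim\Delta^2\sqrt{\mathcal E/\kappa}$. In $b(F_y)$ we apply Eq. (13) to the $Y$ part and the triangle inequality to the $Y'$ part:

$$
\|b(F_y)\varphi\|\lesssim\Delta\Big(\sum_x|F_y(x)|^2\delta_x^2\Big)^{1/2}+\Delta\sum_x|\nabla F_y(x)|\,\delta_x .
$$

Now $|F_y(x)|^2\lesssim L^{-1}\omega_y\omega_xk(y-x)$ and $\sum_y|\nabla F_y(x)|\lesssim L^{-1/2}\omega_x$. By the Cauchy–Schwarz inequality, the sum over $y$ is $O(\Delta\sqrt{\mathcal E/\kappa})$. Since $\|q_y\|\lesssim\Delta$, the claim follows.

Integrating with Eq. (9), the change of $\langle\mathcal O\rangle$ within $I_j$ is at most of order

$$
g\sqrt{\kappa L}\,2^{-j/2}+gL^{-1/2}+\frac{g+g^22^{j/4}}{\sqrt{\kappa L}} .
$$

We choose $\kappa=2^{1+3j/4}/L$ when this is at most one, and use the second bound in Eq. (15) otherwise. In both cases the result is $O((g+g^2)2^{-j/8})$. For $\tau_1\le\tau_2\le t$ we arrive at the central estimate

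$$
\big|\langle\mathcal O\rangle_{\tau_2}-\langle\mathcal O\rangle_{\tau_1}\big|\lesssim(g+g^2)\,(1+\tau_1/L)^{-1/8}. \tag{18}
$$

We now pass from correlations to the density matrix, marking free quantities by a superscript $0$. Assume that $\langle\mathcal O\rangle-\langle\mathcal O\rangle^0\to0$ uniformly for $\tau\in[t/2,t]$, for any given number of factors and given constants in Eq. (10). We show that this implies Eq. (4).

Fix a large integer $M$ and form the blocks $J_m=\{x:\ m\le M(x-\tau)/L<m+1\}$. Define

$$
N_b=\sum_{|m|\le M^2}e^{m/M}\langle n(J_m)\rangle\le N .
$$

For $\tau\ge t/2$ we have $N\lesssim1$ and

$$
N-N_b\lesssim M^{-1}+(L/M)^2E . \tag{19}
$$

The last term comes from Eq. (7). The first accounts for the variation of $w$ within a block, for the modes with $m<-M^2$, where $n(J_m)\le1$, and for those with $m>M^2$, where Eq. (8) applies.

By Eq. (9) there is a time $t'\in[t-t/M,t]$ with $E(t')\lesssim M/L^2$. In the free evolution Eq. (6) also applies to the field $d_x$, so that $\dot E^0\le E^0/L^3$. Together with Eq. (9), this gives $E^0\lesssim L^{-2}$ throughout $[3t/4,t]$, and hence $|\dot N^0|\lesssim L^{-3}$ there. Writing $\preceq$ for an inequality up to $O(1/M)+o(1)$, we obtain

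$$
N(t)\preceq N(t')\preceq N_b(t')\preceq N_b^0(t')\le N^0(t')\preceq N^0(t)\preceq N_b^0(t)\preceq N_b(t).
$$

The first step uses Eq. (6), the second and sixth use Eq. (19), and the third and last use the assumption.

Thus $N-N_b\preceq0$ at time $t$ for both evolutions. Enlarge $A$ to $\{x\ge t-s_0L\}$ with a fixed integer $s_0$. The mean number of particles in this region outside the retained block modes is $O(1/M)+o(1)$. By the gentle measurement lemma [19], each reduced state lies within $O(M^{-1/2})+o(1)$ of its marginal on the block modes times the vacuum.

These marginals are matrices of fixed size. Their entries are expectation values of products of block mode operators, which can be approximated by edge modes, so they agree in the limit. Letting $M\to\infty$ proves Eq. (4). Statement (a) now follows from Eq. (18) with $\tau_1=0$, and (d) from Eq. (15).

To prove (b) and (c) we look more closely at early times, when the main effect of the interaction is a phase. Consider a packet $f$ of width $\ell$, with $1\ll\ell\le L$, centred on a ray $x=x_0+\tau$. We require Eq. (10) with $L$ replaced by $\ell$ and $\omega$ centred on the ray, as well as $|\partial_\tau f+\nabla_0f|\lesssim\ell^{-7/2}\omega$. Let $\sigma(y)$ be a fixed smooth function of $(y-x_0-\tau)/\ell$, equal to $0$ below $-1$ and to $1$ above $1$. Set

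$$
S=\sum_yq_y\,c(G_y),\qquad G_y(x)=f(x)\,[\mathbf 1_{y>x}-\sigma(y)] .
$$

Since $\sum_y\|G_y\|\lesssim\ell$, we have $\|S\|\lesssim\Delta\ell$ and $\|[V,S]\|\lesssim\Delta^2\ell$.

The operator

$$
W=\mathcal D\sum_y\sigma(y)q_y=\sum_y\Big[(\partial_\tau\sigma+\nabla_0\sigma)\,q_y-\tfrac12\nabla\sigma\,U_y\Big]
$$

is Hermitian and quadratic, with coefficients $O(\Delta/\ell)$ on $O(\ell)$ sites. Therefore $\|W\|\lesssim\Delta$ and $\|[W,c(f)]\|\lesssim\Delta/\ell$. We now use Eq. (16) with $\kappa=0$. By Eq. (13) the terms containing $\nabla f$ have norm $O(\Delta/\ell)$, so that $2\mathcal DS=-b(f)-2Wc(f)+O(\Delta/\ell)$. The dressed operator $Z=c(f)-2iS$ thus obeys

$$
\frac{d}{d\tau}Z\psi=-i(H-2W)Z\psi+O(\varepsilon),\qquad\varepsilon=\Delta/\ell+\Delta^2\ell+\ell^{-3}. \tag{20}
$$

The same equation holds for $Z^\dagger\psi$ with $W\to-W$. Up to the error term, both evolutions are unitary.

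For the step, take $\ell=L^{1/2}$ and $\tau_1=L^{11/9}$. Choose a smooth function $\beta$ supported in $[-1,1]$ whose integer translates sum to one, and put $\beta_m=\ell^{-1/2}\beta((x-\tau)/\ell-m)$. For $m\le-1$ this packet is initially filled. Equation (20) then gives

$$
\|c(\beta_m)^\dagger\psi(\tau_1)\|\lesssim\Delta\ell+\varepsilon\tau_1\lesssim(1+g)^2L^{-5/18}.
$$

At time $\tau_1$, sampling an edge mode at the packet centres gives $f=\sum_m\alpha_m\beta_m+O(\ell/L)$ in norm, with $|\alpha_m|\lesssim L^{-1/4}$ and $\sum_m|\alpha_m|\lesssim L^{1/4}$. Let $f^-$ collect the terms with $m\le-1$, and $f^+$ those with $m\ge2$. Then $\|f-f^--f^+\|\lesssim L^{-1/4}$ and

$$
\|c(f^-)^\dagger\psi\|+\|c(f^+)\psi\|\lesssim(1+g)^2L^{-1/36}. \tag{21}
$$

The bound on the second term follows from Eq. (8), because $f^+$ is supported in $x\ge\tau_1+\ell$ and $\ell/\tau_1^{1/3}$ is a positive power of $L$.

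We expand $\mathcal O$ in these operators, and move $c(f^-)^\dagger$ and $c(f^+)$ to the right and their adjoints to the left. This shows that $\langle\mathcal O\rangle_{\tau_1}$ equals a number independent of $V$, up to the error in Eq. (21). By Eq. (18) the later change of $\langle\mathcal O\rangle$ obeys the same bound. The error vanishes for $g=o(L^{1/72})$, which proves (c).

For (b) we make the phase visible by interference. Let $|B\rangle$ be the state in which only the interval $B=[-3L,-2L]$ is filled. Let $h_1$ and $h_2$ be the normalized indicator functions of $[-5L,-4L]$ and $[-L,0]$, and take

$$
\psi(0)=2^{-1/2}\big[c(h_1)^\dagger+c(h_2)^\dagger\big]|B\rangle .
$$

Choose edge modes with $\|f_i-h_i\|\le\eta$ at $\tau=0$, and let $\mathcal O=c(f_1)^\dagger c(f_2)$. Form $S_i$ and $Z_i$ with $\ell=L$ and $x_0=0$, so that they share the same $W$. Assume $g\le1$. By Eq. (20), $\langle Z_1^\dagger Z_2\rangle$ changes by $O(g^2M)+o(1)$ up to the time $ML$. At that time it differs from $\langle\mathcal O\rangle$ by $O(gM^{-1/4})$, since $\|S_i\psi\|\lesssim\Delta\sqrt{LN}$.

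At $\tau=0$ we may replace $f_i$ by $h_i$ in the terms linear in $S$. The error is $O(\eta g)$, with a constant independent of $\eta$, because only $O(L)$ sites can be occupied. After this replacement,

$$
c(h_i)\psi=2^{-1/2}|B\rangle,\qquad S_1\psi=2^{-1/2}\sum_yq_y|B\rangle,\qquad S_2\psi=0 .
$$

Moreover $\langle B|\sum_yq_y|B\rangle=|B|\sum_rrv_r$. Using Eq. (18) after the time $ML$, we find

$$
\Big|\langle\mathcal O\rangle_t-\langle\mathcal O\rangle_t^0-ig\sum_rru_r\Big|\le C\eta g+C_\eta\big(gM^{-1/8}+g^2M\big)+o(1). \tag{22}
$$

Choose first $\eta$ small, then $M$ large, and then the limit of $g$ small. The difference of the two expectation values stays away from zero. By Eq. (10) this remains true when the $f_i$ are cut off outside $A$, provided $s$ is sufficiently negative. This proves (b).

Finally we turn to (e). Fix $0<\theta<1/2$ and compare with the evolution in which $V$ is switched off at the time $\theta t$. It belongs to the class (2), so Eqs. (8) and (9) hold for it. By the second bound in Eq. (15), the two values of $\langle\mathcal O\rangle$ differ by $O(\Delta\sqrt{L/\theta})\to0$. The argument following Eq. (19) then shows that the two edge states agree in trace norm. By Eq. (8) we may also assume that there are no particles beyond $\theta t+\theta^{1/4}L$ at the time $\theta t$, with an error that vanishes as $\theta\to0$.

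Let $\Pi$ project onto the half-line to the left of that point, and let $\mathsf u$ be the free one-particle propagator over the remaining time. Denote by $\mu_m\in[0,1]$ the eigenvalues of $\Pi\mathsf u^\dagger\mathbf 1_A\mathsf u\Pi$, and by $\hat n_m$ the occupation numbers of its eigenmodes. Then

$$
\chi(\lambda)=\Big\langle\prod_m\big[1+(e^{i\lambda}-1)\mu_m\hat n_m\big]\Big\rangle_{\theta t}. \tag{23}
$$

Each occupied mode thus contributes a particle independently, with probability $\mu_m$. The count is stochastically largest when all modes are occupied, which is the free step. Equation (3) and the limit $\theta\to0$ give (e).

The random matrix statistics of the front is therefore not tied to integrability. It outlasts the golden-rule time for every interaction of the class (2), including random and driven ones. The reason is visible in Eq. (18): the leading particles feel the interaction mainly during a time of order $t^{1/3}$, after which their surroundings are dilute. The first effect to appear is the phase in Eq. (22), collected while overtaking about $t^{1/3}$ particles. It sets the scale $\Delta^{-3}$ even in the XXZ chain.

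The exponents in (c) and (d) are not claimed to be optimal. For the XXZ step, the exact solution [10] gives free statistics for all $t\ll\Delta^{-6}$. Without integrability we have obtained only the inequality (e) over that whole range, and only the bound (8) at fixed coupling. Whether a nonintegrable step also keeps its GUE edge until $t\sim\Delta^{-6}$ remains open. It would also be interesting to treat longer-range hopping, for which Eq. (5) has to be modified.

---

[1] L. S. Levitov and G. B. Lesovik, JETP Lett. **58**, 230 (1993).

[2] D. Wei *et al.*, Science **376**, 716 (2022); E. Rosenberg *et al.*, Science **384**, 48 (2024).

[3] T. Antal, Z. Rácz, A. Rákos, and G. M. Schütz, Phys. Rev. E **59**, 4912 (1999).

[4] V. Hunyadi, Z. Rácz, and L. Sasvári, Phys. Rev. E **69**, 066103 (2004).

[5] V. Eisler and Z. Rácz, Phys. Rev. Lett. **110**, 060602 (2013).

[6] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994).

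[7] M. Collura, A. De Luca, and J. Viti, arXiv:1707.06218; V. B. Bulchandani and C. Karrasch, arXiv:1810.08227; J.-M. Stéphan, arXiv:1901.02770.

[8] J.-M. Stéphan, arXiv:2112.12092; A. Saenz, C. A. Tracy, and H. Widom, arXiv:2202.07695.

[9] K. Fujimoto and T. Sasamoto, arXiv:2412.20147.

[10] Ž. Krajnik, arXiv:2612.05902.

[11] T. Kato, in *Studies in Applied Mathematics*, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[12] J. Nash, Amer. J. Math. **80**, 931 (1958).

[13] J. Shatah, Commun. Pure Appl. Math. **38**, 685 (1985).

[14] N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, arXiv:1010.4576; J. Faupin, M. Lemm, and I. M. Sigal, arXiv:2110.04313.

[15] T. Bargheer, N. Beisert, and F. Loebbert, J. Stat. Mech. L11001 (2008); F. M. Surace and O. Motrunich, arXiv:2302.12804.

[16] L. F. Santos and A. Mitra, arXiv:1105.0925.

[17] A. Borodin, A. Okounkov, and G. Olshanski, J. Amer. Math. Soc. **13**, 481 (2000); K. Johansson, Ann. of Math. **153**, 259 (2001).

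[18] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[19] A. Winter, IEEE Trans. Inf. Theory **45**, 2481 (1999).
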